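\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eee}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\tW}{\tilde{\mathscr{W}}}
\newcommand{\M}{\mathcal{M}([0,1])}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the LDP for graphon-valued processes]{A short proof of the sample-path large deviation principle for graphon-valued processes with vertex-level fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
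Braunsteins, den Hollander and Mandjes obtained a sample-path large deviation principle for dense dynamic random graphs whose edge probabilities are driven by randomly evolving vertex types. We give a short and elementary proof. Hoeffding's inequality and a first-exit argument show that the empirical graphon stays close, uniformly in time, to the graphon of edge probabilities. The large deviation principle then follows by contraction, and the same estimate yields the accompanying convergence theorem. We also show by an example that the hypothesis on the number of switching edges cannot be read as one-sided and pointwise in time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The large deviation principle (LDP) of Chatterjee and Varadhan \cite{CV11} describes the rare behaviour of a dense Erd\H{o}s--R\'enyi random graph in the space of graphons \cite{L12}. Dynamic versions, in which deviations are produced by the edges, appear in \cite{BdHM23} and \cite{BBR25}. Deviations can also be produced by the vertices, when these carry evolving types that set the edge probabilities, as in the population models of \cite{AdHR21}.

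Braunsteins, den Hollander and Mandjes \cite{BdHM22} treat a general class of such processes. Their main result \cite[Theorem 3.5]{BdHM22} says that if the types satisfy a sample-path LDP with a rate $\ell(n)=o(n^2)$, and few edges switch in short time intervals, then the empirical graphon satisfies a sample-path LDP with the same rate. A companion result \cite[Theorem 3.10]{BdHM22} gives convergence in distribution, and has been applied to opinion dynamics in \cite{BBdHM24}.

\subsection{Motivation}

The proof in \cite{BdHM22}, the only one we know of, has three stages. Concentration at a fixed time is extracted from the large deviation upper bound for inhomogeneous random graphs \cite{DM20}, extended to varying reference graphons. Finite-dimensional LDPs are then assembled with the Dawson--G\"artner theorem. Finally, the topology is strengthened with an exponential tightness criterion from \cite{FK06} and the compactness of the space of graphons.

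We replace these stages by one inequality, Proposition \ref{prop:max}. It bounds the largest distance, over a time interval, between the graph and the graphon of its edge probabilities. The obstacle to such a bound is that the hypotheses control the oscillations of the graph, and not those of the edge probabilities. To overcome it we look at the first time at which the edge probabilities have moved appreciably. This time depends on the types alone, so the graph is still concentrated there, and hence the graph must have moved too. As a result:
\begin{itemize}
\item[(i)] No LDP for random graphs, regularity lemma, projective limit or tightness criterion is needed. We quote only Hoeffding's inequality, the contraction principle, and the stability of an LDP under exponential equivalence.
\item[(ii)] The driving process, the rate, the topology and the rate function are as general as in \cite{BdHM22}.
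\item[(iii)] The convergence theorem follows from the same inequality in a few lines.
\end{itemize}
One hypothesis needs care. The switching condition in \cite{BdHM22} is printed for each fixed time, but is used in the proof uniformly in time. Our Assumption \ref{ass:switch} is implied by the uniform version. With the printed version taken literally the theorem is false, as we show in Section \ref{sec:window}.

Several ingredients have precedents. The comparison with the induced reference graphon, the contraction step and the use of the switching count are from \cite{BdHM22}. A uniform-in-time comparison for one particular process is also asserted there, with details omitted, in the proof of Lemma 5.7. For static graphs sampled from a graphon, Greb\'ik and Pikhurko \cite[Section 5]{GP23} obtain LDPs at rates $o(n^2)$ by exponential equivalence with the weighted graph of edge probabilities. Lemma \ref{lem:cut} is standard; see \cite[Lemma 10.11]{L12}. Lemma \ref{lem:exit} adapts the classical argument behind Ottaviani's inequality and the symmetrisation lemma for empirical processes \cite[Section II.3]{P84}. Our contribution is to use that argument to make the comparison uniform in time for the whole class of models.

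\subsection{Outline}

Section \ref{sec:GVP} defines the model and states the results. Section \ref{sec:window} discusses the switching condition. Section \ref{sec:proofs} contains the proofs.

\section{Graphon-valued processes}
\label{sec:GVP}

\subsection{Graphs and graphons}

Write $\W$ for the set of symmetric measurable functions $[0,1]^2\to[0,1]$, up to null sets. The \emph{cut distance} and the \emph{cut metric} are
\[
d_\square(h_1,h_2)=\sup_{U,V\subseteq[0,1]}\Big|\int_{U\times V}(h_1-h_2)\Big|,
\qquad
\delta_\square(\tilde h_1,\tilde h_2)=\inf_{\sigma}d_\square(h_1,h_2^\sigma).
\]
Here $\sigma$ runs over the measure-preserving bijections of $[0,1]$, $h^\sigma(x,y)=h(\sigma(x),\sigma(y))$, and $\tilde h$ is the class of $h$ in the space $\tW$ obtained by identifying graphons for which the infimum is zero. We have
\begin{equation}
\label{eq:order}
\delta_\square(\tilde h_1,\tilde h_2)\le d_\square(h_1,h_2)\le\|h_1-h_2\|_{L_1},
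\end{equation}
and all three metrics are separable. A symmetric $n\times n$ matrix $P$ with entries in $[0,1]$ defines the graphon $h^P(x,y)=P_{\lceil nx\rceil\lceil ny\rceil}$. The \emph{empirical graphon} $h^G$ of a simple graph $G$ on $[n]=\{1,\dots,n\}$ is the graphon of its adjacency matrix.

Fix $T>0$. For a separable metric space $(S,d)$, let $D(S)$ be the space of c\`adl\`ag paths $[0,T]\to S$ with the Skorokhod metric
\[
\rho(y,z)=\inf_\lambda\Big\{\sup_t|\lambda(t)-t|\vee\sup_t d\big(y(\lambda(t)),z(t)\big)\Big\},
\]
where $\lambda$ runs over the increasing bijections of $[0,T]$. Note that $\rho(y,z)\le\sup_t d(y(t),z(t))$, and that a Lipschitz map $S\to S'$ induces a continuous map $D(S)\to D(S')$.

\subsection{The model}

Vertex $i\in[n]$ has a random type $X_i(t)\in[0,1]$ at time $t$. The \emph{driving process} $F_n$ is given by the empirical distribution functions
\[
F_n(t;x)=\frac1n\,\#\{i\in[n]\colon X_i(t)\le x\}.
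\]
It is a random element of $D(\M)$, where $\M$ is the space of probability distributions on $[0,1]$ with the weak topology.

Let $(G_n(t))_{t\in[0,T]}$ be a c\`adl\`ag process of simple graphs on $[n]$, with edge indicators $E_{ij}(t)$. We suppose that for each fixed $t$, conditionally on $X_1(t),\dots,X_n(t)$ and the path $F_n$, the variables $E_{ij}(t)$, $i<j$, are independent with means
\[
P_{ij}(t)=H\big(t;X_i(t),X_j(t),F_n\big).
\]
The function $H\colon[0,T]\times[0,1]^2\times D(\M)\to[0,1]$ is measurable and symmetric in the two types. The same formula defines $P_{ii}(t)$. The joint law of the edges at different times is left unspecified.

With $\bar F(t;u)=\inf\{x\colon F(t;x)>u\}$, the \emph{induced reference graphon process} of a path $F$ is
\[
g^{[F]}(t;x,y)=H\big(t;\bar F(t;x),\bar F(t;y),F\big).
\]
On $[\frac{i-1}n,\frac in)$ the function $\bar F_n(t;\cdot)$ equals the $i$-th smallest type. So $g^{[F_n]}(t)$ is $h^{P(t)}$ with the vertices sorted by type, and in particular
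\begin{equation}
\label{eq:sorted}
\tilde g^{[F_n]}(t)=\tilde h^{P(t)}.
\end{equation}

\begin{assumption}
\label{ass:cont}
$F\mapsto g^{[F]}$ maps $D(\M)$ continuously into $D((\W,\|\cdot\|_{L_1}))$. \hfill$\diamondsuit$
\end{assumption}

For an interval $I$, the number of edges that switch during $I$ is
\[
C_n(I)=\sum_{i<j}\ \sup_{u,v\in I\cap[0,T]}|E_{ij}(u)-E_{ij}(v)|.
\]

\subsection{Sample-path large deviations}

We use the convention of \cite[Chapter III]{dH00}, from which \cite{BdHM22} takes its contraction principle: a rate $\ell(n)$ tends to infinity, and a rate function has compact level sets.

\begin{assumption}
\label{ass:LDP}
$(F_n)_{n\in\mathbb N}$ satisfies the LDP on $D(\M)$ with rate $\ell(n)=o(n^2)$ and with rate function $K$. \hfill$\diamondsuit$
\end{assumption}

\begin{assumption}
\label{ass:switch}
For every $t\in[0,T]$ and $\eps>0$,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1{\ell(n)}\log\PP\Big(C_n([t-\delta,t+\delta])>\eps\tbinom n2\Big)=-\infty. \tag*{$\diamondsuit$}
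\]
\end{assumption}

The main theorem is \cite[Theorem 3.5]{BdHM22}, with the switching condition understood as explained in Section \ref{sec:window}.

\begin{theorem}
\label{thm:LDP}
Subject to Assumptions \ref{ass:cont}--\ref{ass:switch}, the processes $(\tilde h^{G_n(t)})_{t\in[0,T]}$ satisfy the LDP on $D(\tW)$ with rate $\ell(n)$ and with rate function
\[
J(\tilde h)=\inf\big\{K(F)\colon F\in D(\M),\ \tilde g^{[F]}=\tilde h\big\}.
\]
\end{theorem}

It rests on the following non-asymptotic bound. Put
\[
p_n(\eps)=2\cdot4^n\,\eee^{-\eps^2n^2/4}.
\]

\begin{proposition}
\label{prop:max}
Subject to Assumption \ref{ass:cont}, for all $n\ge2$, $\eps>0$ and $I=[a,b]\subseteq[0,T]$,
\begin{equation}
\label{eq:max}
\PP\Big(\sup_{t\in I}\delta_\square\big(\tilde h^{G_n(t)},\tilde g^{[F_n]}(t)\big)>5\eps\Big)
\le 2p_n(\eps)+\PP\Big(C_n(I)>\eps\tbinom n2\Big).
\end{equation}
If $X_1(t)\le\dots\le X_n(t)$ for all $t$, then \eqref{eq:max} also holds for the distance $d_\square(h^{G_n(t)},g^{[F_n]}(t))$.
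\end{proposition}

\subsection{Stochastic process convergence}

The second part of Proposition \ref{prop:max} gives \cite[Theorem 3.10]{BdHM22}. In this statement $h^{G_n}$ and $C_n$ both refer to the labelling by increasing type.

\begin{theorem}
\label{thm:conv}
Suppose that Assumption \ref{ass:cont} holds, that $F_n\Rightarrow F$ in $D(\M)$, that $X_1(t)\le\dots\le X_n(t)$ for all $t$, and that for every $\eps>0$,
\begin{equation}
\label{eq:FLT}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{t\in[0,T]}\frac T\delta\,\PP\Big(C_n([t,t+\delta])>\eps\tbinom n2\Big)=0.
\end{equation}
Then $h^{G_n}\Rightarrow g^{[F]}$ in $D((\W,d_\square))$.
\end{theorem}

\section{The switching condition}
\label{sec:window}

The condition printed in \cite[Proposition 3.4]{BdHM22} is that, for all $t$ and $\eps$,
\begin{equation}
\label{eq:printed}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1{\ell(n)}\log\PP\Big(C_n([t,t+\delta])>\eps\tbinom n2\Big)=-\infty.
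\end{equation}
The proof of that proposition uses \eqref{eq:printed} with $\sup_{t\in[0,T]}$ in front of the probability. A uniform bound is also what is checked in the application \cite[proof of Proposition 4.3]{BdHM22}. The uniform version implies Assumption \ref{ass:switch}, because $[t-\delta,t+\delta]\cap[0,T]\subseteq[s,s+2\delta]$ for $s=(t-\delta)\vee0$. Thus Theorem \ref{thm:LDP} contains the theorem under the hypothesis that \cite{BdHM22} uses.

The literal condition \eqref{eq:printed} misses switches that accumulate just to the left of a fixed time, and this is fatal.

\begin{proposition}
\label{prop:counter}
Theorem \ref{thm:LDP} is false if Assumption \ref{ass:switch} is replaced by \eqref{eq:printed}.
\end{proposition}

\begin{proof}
Take $T=2$, $H\equiv\frac12$, $\ell(n)=n$, and all types equal to $0$. Assumptions \ref{ass:cont} and \ref{ass:LDP} hold, and $J$ is infinite except at the path $z$ that is constantly equal to the graphon $\frac12$.

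Let $B_1,\dots,B_N$ be all the graphs on $[n]$, and let $\Gamma$ be a uniformly random one. Cut $[1-\frac1n,1)$ into $N$ left-closed, right-open intervals. Set $G_n(t)=\Gamma\triangle B_k$ (the symmetric difference of the edge sets) on the $k$-th interval, and $G_n(t)=\Gamma$ at all other times. Each $G_n(t)$ is uniformly distributed, so this is an instance of the model.

If $t\ge1$, then $C_n([t,t+\delta])=0$. If $t<1$ and $\delta<1-t$, then the same is true for all large $n$. Hence \eqref{eq:printed} holds. However, $G_n(t)$ is empty on the interval where $B_k=\Gamma$. So with probability one $\tilde h^{G_n}$ lies in the closed set $\{y\colon\rho(y,z)\ge\frac12\}$, on which $J=\infty$. This violates the large deviation upper bound.
\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{Two lemmas}

The first lemma handles a single time.

\begin{lemma}
\label{lem:cut}
Let $P$ be a symmetric $n\times n$ matrix with entries in $[0,1]$, and let $G$ contain the edges $ij$, $i<j$, independently with probabilities $P_{ij}$. Then $\PP(d_\square(h^G,h^P)>\eps)\le p_n(\eps)$ for all $\eps>0$.
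\end{lemma}

\begin{proof}
We may assume that $n\ge2/\eps$, since otherwise $p_n(\eps)>1$. Let $A$ be the adjacency matrix of $G$. The integral defining $d_\square$ is affine in the fraction of each block that lies in $U$, and likewise for $V$. Hence it is extremal on unions of blocks:
\[
n^2d_\square(h^G,h^P)=\max_{U,V\subseteq[n]}\Big|\sum_{i\in U,\,j\in V}(A_{ij}-P_{ij})\Big|.
\]
Fix $U,V$. The diagonal terms contribute at most $n\le\eps n^2/2$ in absolute value. The other terms, grouped by unordered pairs, form a sum of $N=\binom n2$ independent centred variables, each confined to an interval of length $2$. By Hoeffding's inequality \cite[Theorem 2]{H63}, such a sum exceeds $s$ in absolute value with probability at most $2\eee^{-s^2/(2N)}\le2\eee^{-s^2/n^2}$. Take $s=\eps n^2/2$ and sum over the $4^n$ pairs $(U,V)$.
\end{proof}

The second lemma passes from one time to many, at a cost that does not depend on their number.

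\begin{lemma}
\label{lem:exit}
Let $Y_0,\dots,Y_m$ and $Z_0,\dots,Z_m$ be random elements of a separable metric space $(S,d)$ such that, almost surely,
\begin{equation}
\label{eq:cond}
\PP\big(d(Y_k,Z_k)>\eps\mid Z_0,\dots,Z_k\big)\le p,\qquad k=0,\dots,m.
\end{equation}
Then
\[
\PP\Big(\max_k d(Y_k,Z_k)>5\eps\Big)\le2p+\PP\Big(\max_k d(Y_k,Y_0)>\eps\Big).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first $k$ with $d(Z_k,Z_0)>3\eps$, and put $\tau=m$ if there is none. The event $\{\tau=k\}$ is determined by $Z_0,\dots,Z_k$, so \eqref{eq:cond} gives
\[
\PP\big(d(Y_\tau,Z_\tau)>\eps\big)\le\sum_k p\,\PP(\tau=k)=p.
\]
Thus, outside an event of probability at most $2p+\PP(\max_kd(Y_k,Y_0)>\eps)$, we have
\[
d(Y_\tau,Z_\tau)\le\eps,\qquad d(Y_0,Z_0)\le\eps,\qquad\max_kd(Y_k,Y_0)\le\eps.
\]
These inequalities give $d(Z_\tau,Z_0)\le3\eps$. By the definition of $\tau$, it follows that $d(Z_k,Z_0)\le3\eps$ for every $k$. Therefore
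\[
d(Y_k,Z_k)\le d(Y_k,Y_0)+d(Y_0,Z_0)+d(Z_0,Z_k)\le5\eps\qquad\text{for every }k.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:max}}

Let $t_k=a+k(b-a)/m$ for $k=0,\dots,m$, and put
\[
Y_k=\tilde h^{G_n(t_k)},\qquad Z_k=\tilde g^{[F_n]}(t_k).
\]
By \eqref{eq:order}, \eqref{eq:sorted} and Lemma \ref{lem:cut}, the event $\{\delta_\square(Y_k,Z_k)>\eps\}$ has conditional probability at most $p_n(\eps)$ given $F_n$ and the types at time $t_k$. Since $Z_0,\dots,Z_k$ are functions of $F_n$, the tower property gives \eqref{eq:cond} with $p=p_n(\eps)$. Moreover,
\[
\delta_\square(Y_k,Y_0)\le\big\|h^{G_n(t_k)}-h^{G_n(a)}\big\|_{L_1}\le\frac{2C_n(I)}{n^2}\le\frac{C_n(I)}{\binom n2}.
\]
So Lemma \ref{lem:exit} gives \eqref{eq:max} with $I$ replaced by $\{t_0,\dots,t_m\}$ on the left-hand side. Let $m\to\infty$ along the powers of $2$. The grids are nested and contain $b$, and both paths are right-continuous. Hence the maxima over the grids increase to the supremum over $I$, and \eqref{eq:max} follows.

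If the types are sorted, then $g^{[F_n]}(t)=h^{P(t)}$, and the same proof applies in $(\W,d_\square)$ with the tildes removed. \qed

\subsection{Proof of Theorem \ref{thm:LDP}}

We use two textbook facts. Let $\xi_n$ be random elements of a separable metric space, with metric $\rho$, that satisfy the LDP with rate $\ell(n)$ and with rate function $R$.
\begin{itemize}
\item[(A)] If $\Phi$ is a continuous map into a metric space, then $\Phi(\xi_n)$ satisfies the LDP with rate $\ell(n)$ and with rate function $y\mapsto\inf\{R(x)\colon\Phi(x)=y\}$ \cite[Theorem 4.2.1]{DZ98}.
\item[(B)] If $\ell(n)^{-1}\log\PP(\rho(\xi_n,\xi_n')>\eps)\to-\infty$ for every $\eps>0$, then $\xi_n'$ satisfies the same LDP as $\xi_n$ \cite[Theorem 4.2.13]{DZ98}.
\end{itemize}

By Assumption \ref{ass:cont} and \eqref{eq:order}, the map $F\mapsto\tilde g^{[F]}$ is continuous into $D(\tW)$. By Assumption \ref{ass:LDP} and (A), $\tilde g^{[F_n]}$ satisfies the LDP with rate $\ell(n)$ and with rate function $J$.

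Fix $\eps,M>0$. By Assumption \ref{ass:switch}, each $t\in[0,T]$ has a neighbourhood $I=[t-\delta,t+\delta]\cap[0,T]$ with
\[
\limsup_{n\to\infty}\frac1{\ell(n)}\log\PP\Big(C_n(I)>\eps\tbinom n2\Big)\le-M.
\]
Finitely many of these neighbourhoods, chosen independently of $n$, cover $[0,T]$. Sum \eqref{eq:max} over them. Since $\ell(n)=o(n^2)$, we have $\ell(n)^{-1}\log p_n(\eps)\to-\infty$, and so
\[
\limsup_{n\to\infty}\frac1{\ell(n)}\log\PP\Big(\sup_{t\in[0,T]}\delta_\square\big(\tilde h^{G_n(t)},\tilde g^{[F_n]}(t)\big)>5\eps\Big)\le-M.
\]
As $\eps$ and $M$ are arbitrary, and the supremum dominates the Skorokhod distance, (B) transfers the LDP from $\tilde g^{[F_n]}$ to $\tilde h^{G_n}$. \qed

\subsection{Proof of Theorem \ref{thm:conv}}

By Assumption \ref{ass:cont}, \eqref{eq:order} and the continuous mapping theorem, $g^{[F_n]}\Rightarrow g^{[F]}$ in $D((\W,d_\square))$. For $\delta\le T$, cover $[0,T]$ by at most $2T/\delta$ closed intervals of length at most $\delta$. The second part of Proposition \ref{prop:max} gives
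\[
\PP\Big(\sup_{t\in[0,T]}d_\square\big(h^{G_n(t)},g^{[F_n]}(t)\big)>5\eps\Big)
\le\frac{2T}\delta\Big[2p_n(\eps)+\sup_t\PP\Big(C_n([t,t+\delta])>\eps\tbinom n2\Big)\Big].
\]
Let $n\to\infty$ and then $\delta\downarrow0$. By \eqref{eq:FLT}, the Skorokhod distance between $h^{G_n}$ and $g^{[F_n]}$ tends to zero in probability. The two sequences therefore have the same limit in distribution \cite[Theorem 3.1]{B99}. \qed

\begin{thebibliography}{99}

\bibitem{AdHR21}
S.~Athreya, F.~den Hollander and A.~R\"ollin, Graphon-valued stochastic processes from population genetics, \emph{Ann. Appl. Probab.} 31 (2021), 1724--1745.

\bibitem{BBdHM24}
S.~Baldassarri, P.~Braunsteins, F.~den Hollander and M.~Mandjes, Opinion dynamics on dense dynamic random graphs, arXiv:2410.14618.

\bibitem{BBR25}
S.~Bhamidi, A.~Budhiraja and S.~Ray, Large deviations for Markovian graphon processes and associated dynamical systems on networks, arXiv:2506.08333.

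\bibitem{B99}
P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BdHM22}
P.~Braunsteins, F.~den Hollander and M.~Mandjes, Graphon-valued processes with vertex-level fluctuations, arXiv:2209.01544 (2022). Statement numbers refer to this version.

\bibitem{BdHM23}
P.~Braunsteins, F.~den Hollander and M.~Mandjes, A sample-path large deviation principle for dynamic Erd\H{o}s--R\'enyi random graphs, \emph{Ann. Appl. Probab.} 33 (2023), 3278--3320.

\bibitem{CV11}
S.~Chatterjee and S.R.S.~Varadhan, The large deviation principle for the Erd\H{o}s--R\'enyi random graph, \emph{European J. Combin.} 32 (2011), 1000--1017.

\bibitem{DZ98}
A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DM20}
P.~Dupuis and G.~Medvedev, The large deviation principle for interacting dynamical systems on random graphs, arXiv:2007.13899.

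\bibitem{FK06}
J.~Feng and T.G.~Kurtz, \emph{Large Deviations for Stochastic Processes}, American Mathematical Society, 2006.

\bibitem{GP23}
J.~Greb\'ik and O.~Pikhurko, Large deviation principles for graphon sampling, arXiv:2311.06531.

\bibitem{H63}
W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{dH00}
F.~den Hollander, \emph{Large Deviations}, Fields Institute Monographs 14, American Mathematical Society, 2000.

\bibitem{L12}
L.~Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem{P84}
D.~Pollard, \emph{Convergence of Stochastic Processes}, Springer, 1984.

\end{thebibliography}

\end{document}
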